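\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbf E}
\newcommand\XX{\mathsf X}
\newcommand\QQ{\mathcal Q}
\newcommand\eps{\varepsilon}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Real Zeroes of Half-integral Weight Hecke Cusp Forms: Individual Weights and the Sharp Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any large integer and $\sqrt k(\log\log k)^{1/4}\le Y=o(k)$. We prove that all but an arbitrarily small proportion of the Hecke cusp forms in the Kohnen plus space of weight $k+\frac12$ have $\asymp k/Y$ zeroes above height $Y$ on each of the lines $\Re z=0$ and $\Re z=-\frac12$. The lower limit for $Y$ is best possible. We also show that asymptotically at most half of the zeroes lie on these lines. The main input is a power-saving asymptotic for a twisted second moment of quadratic twists, in a single weight and with discriminants beyond $\sqrt k$.
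\end{abstract}

\maketitle

\section{Introduction and the main results}

\noindent By the work of Rudnick \cite{Ru} and Holowinsky--Soundararajan \cite{HS}, the zeroes of Hecke cusp forms for $\mathrm{SL}_2(\Z)$ equidistribute as the weight $k$ grows. High in the cusp the picture is different. Ghosh and Sarnak \cite{GS} predicted that nearly all of the $\asymp k/Y$ zeroes above a height $Y\gg\sqrt{k\log k}$ are ``real'', meaning that they lie on
\[
\delta_1:=\{\Re z=-\tfrac12\}\qquad\text{or}\qquad\delta_2:=\{\Re z=0\}.
\]
Following \cite{GS,Ma}, Lester, Matom\"aki and Radziwi{\l\l} \cite{LMR} proved that in each large weight, all but a proportion $\eps$ of the forms have $\gg_\eps k/Y$ such zeroes on each line. Their argument rests on the multiplicativity of the Fourier coefficients.

In half-integral weight multiplicativity is lost, and the problem was taken up by J\"a\"asaari \cite{J1,J2}. Let $B^+_{k+1/2}$ be a Hecke eigenbasis of the Kohnen plus space $S^+_{k+1/2}(4)$. For $g\in B^+_{k+1/2}$, let $N(g;Y)$ count with multiplicity the zeroes of $g$ in the Siegel set $\mathcal F_Y=\{-\frac12\le\Re z<\frac12,\ \Im z\ge Y\}$, and let $N_j(g;Y)$ count those on $\delta_j$. The closest earlier result is as follows.

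\begin{theorem}[{\cite[Theorem 1.2]{J2}}]\label{old}
Fix $\vartheta>0$ and $j\in\{1,2\}$, and let $\sqrt{K\log K}\le Y\le K^{1-\vartheta}$. Then $N_j(g;Y)\gg K/Y$ for a positive proportion of the forms $g\in\bigcup_{K\le k\le2K}B^+_{k+1/2}$.
\end{theorem}

We remove the average over the weight, raise the proportion to $1-\eps$, and find the height at which the lower bound $k/Y$ ceases to hold.

\begin{theorem}\label{main}
For every $\eps>0$ there are $c>0$ and $k_0$ such that the following holds for each integer $k\ge k_0$.
\begin{enumerate}
\item If $\sqrt k(\log\log k)^{1/4}\le Y\le ck$, then all but at most $\eps\#B^+_{k+1/2}$ of the forms $g\in B^+_{k+1/2}$ satisfy
\[
N_1(g;Y)\ge c\,\frac kY\qquad\text{and}\qquad N_2(g;Y)\ge c\,\frac kY .
\]
These bounds also hold when the zeroes are counted without multiplicity.
\item If $\sqrt k\le Y\le c\sqrt k(\log\log k)^{1/4}$, then all but at most $\eps\#B^+_{k+1/2}$ of the forms $g\in B^+_{k+1/2}$ satisfy
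\[
N_1(g;Y)+N_2(g;Y)\le\eps\,\frac kY .
\]
\end{enumerate}
\end{theorem}

To turn these counts into proportions we need the total number of zeroes, for which the order $k/Y$ was predicted in \cite[Remark 1.3]{J2}.

\begin{theorem}\label{total}
For every $\eps>0$ there are $c>0$ and $k_0$ such that for each $k\ge k_0$, all but at most $\eps\#B^+_{k+1/2}$ of the forms $g\in B^+_{k+1/2}$ satisfy
\[
\Big|N(g;Y)-\frac k{4\pi Y}\Big|\le\eps\,\frac kY\qquad\text{and}\qquad N_1(g;Y)+N_2(g;Y)\le\Big(\frac12+\eps\Big)N(g;Y)
\]
simultaneously for all $Y$ with $(\log k)^2\le Y\le ck$.
\end{theorem}

Thus for $\sqrt k\le Y=o(k)$, a typical form has a positive proportion of real zeroes in $\mathcal F_Y$ precisely when $Y\gg\sqrt k(\log\log k)^{1/4}$. Theorem \ref{total} also shows that the expectation in \cite{J1}, that almost all zeroes near the cusp are real, fails in the plus space.

\begin{rem}
In Theorem \ref{main} the exceptional set may depend on $Y$, as it does in the proof of Theorem \ref{old}. The constant $c$ depends on $\eps$, as it does in \cite{LMR}. We do not obtain an asymptotic formula for $N_j(g;Y)$. Our method would need lower bounds for almost all of the relevant central $L$-values, which is more than the non-vanishing established in \cite{Xu}.
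\end{rem}

\section{The strategy}

\noindent As in \cite{GS}, real zeroes come from sign changes among Fourier coefficients that dominate their neighbours. As in \cite{LR,J2}, sign changes are detected through mollified second and fourth moments of the coefficients. By Waldspurger's formula these are first and second moments of $L(\frac12,f\otimes\chi_d)$, where $f$ is the Shimura lift of $g$ and $|d|\asymp X\asymp k/Y$.

The second moment is the reason for the weight average in \cite{J1,J2}; see \cite[Section 2]{J1}. We evaluate it in one weight, and for two discriminants at once. The correlation between two discriminants is what leads to the proportion $1-\eps$.

We write the central values as integrals along geodesics. This gives a formula whose off-diagonal part is a sum over intersections of geodesics, oscillating like $e^{-ik\theta}$ with the angle $\theta$. Without characters, such a formula is due to Kuznetsov and to Iwaniec--Sarnak (see \cite{IS,BF}, and \cite{MMW} for the geometric viewpoint). The trivial bound $X/\sqrt k$ for the off-diagonal leaves no room for a mollifier when $X$ is near $\sqrt k$. We therefore move each intersection point into the fundamental domain, after which the sum over $d$ is a character sum of length $X$ and modulus about $X^2$. Along a Bohr set its phase is nearly polynomial, and Burgess's method saves a power.

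The threshold has a simple source. The logarithms of the coefficients fluctuate by $\sqrt{\log\log k}$, whereas adjacent terms of the Fourier series at height $Y$ are separated by about $Y^2/k$ on the logarithmic scale. When the fluctuations are the larger of the two, only a sparse set of terms matters, and Rolle's theorem permits few real zeroes.

\subsection{Organisation of the article}
Section 4 defines the mollifier and states three propositions. Sections 5--8 contain the tools for their proofs, which follow in Sections 9 and 10. The theorems are deduced in Sections 11--13.

\section{Notations}

\noindent Throughout, $k$ is large, $o(1)$ refers to $k\to\infty$, and $e(x)=e^{2\pi ix}$. In exponents, $\eps$ is an arbitrarily small positive number. We put
\[
\kappa:=\frac k2-\frac14,\qquad\sigma:=\sqrt{\log\log k}.
\]
Let $\mathcal D$ be the set of $q=|d|$, where $d$ is a fundamental discriminant with $(-1)^kd>0$, and write $\chi_q=(\frac d\cdot)$. Let $\QQ\subset\mathcal D$ consist of the squarefree $q>1$ with $q\equiv(-1)^k\pmod4$. For $q\in\QQ$ we have $\chi_q(n)=(\frac nq)$.

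We write $g(z)=\sum_nc(n)n^\kappa e(nz)$. Its Shimura lift is $f(z)=\sum_n\lambda(n)n^{k-1/2}e(nz)$ with $\lambda(1)=1$, and $L_q:=L(\frac12,f\otimes\chi_q)$. By \cite[Theorem 1]{KZ} we may scale $g$ so that its coefficients are real and
\[
c(q)^2=L_q\qquad(q\in\mathcal D).
\]
The size of a coefficient is measured by
\[
\ell(n):=\sigma^{-1}\big(\log c(n)^2+\sigma^2/2\big)\in[-\infty,\infty).
\]
The symbols $\E$ and $\PP$ refer to summation over $B^+_{k+1/2}$ with the harmonic weights $\omega_f=2\pi^2/((2k-1)L(1,\mathrm{sym}^2f))$, which have total mass $1+O(e^{-k})$. We write $\E_X$ and $\PP_X$ when, in addition, an integer $x\in(X,2X]$ is chosen uniformly and independently.

\section{Choosing the mollifier}

\subsection{The key propositions}
For $q_1,q_2\in\QQ$ define
\[
\mathfrak M(q_1,q_2;r):=\frac{4(\chi_{q_1}*\chi_{q_2})(r)}{\sqrt r}\times
\begin{cases}L(1,\chi_{q_1}\chi_{q_2})&\text{if }q_1\ne q_2,\\[2pt]
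\frac{\varphi(q)}q\big(\mathcal L_q-\frac12\log r\big)&\text{if }q_1=q_2=q,\end{cases}
\]
where $\mathcal L_q:=\log\frac q{2\pi}+\frac{\Gamma'}\Gamma(k)+\gamma_q$ and $\gamma_q:=-\Gamma'(1)+\sum_{p|q}\frac{\log p}{p-1}$.

\begin{prop}\label{moment}
There is an absolute constant $0<\delta<1/100$ with the following property. Let $1\le X\le k^{1/2+\delta}$, let $h\ge0$ and $1\le n_1,n_2,r\le k^\delta$ be integers, and let $I$ be an interval with $I,I+h\subset(X,3X]$. Then
\[
\sum_{\substack{q\in I\\q,\,q+h\in\QQ}}\chi_q(n_1)\chi_{q+h}(n_2)\Big(\E\big(\lambda(r)L_qL_{q+h}\big)-\mathfrak M(q,q+h;r)\Big)\ll Xk^{-\delta}.
\]
\end{prop}

The next estimate is a weak form of the one-sided central limit theorem of Radziwi{\l\l} and Soundararajan \cite{RS}, and is proved by their method.

\begin{prop}\label{tail}
For $n\le k^{2/3}$ and $T\ge1$ we have $\PP(\ell(n)>T)\ll T^{-4}$.
\end{prop}

\begin{prop}\label{short}
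Given $\eps>0$ and $T\ge1$, there are arbitrarily large integers $H$ with the following property. Let $k$ be large in terms of $\eps,T,H$, and let $X$ be an integer with $H\le X\le k^{1/2+\delta}$. Then outside an event of $\PP_X$-measure at most $\eps$, the interval $(x,x+H]$ contains $q_+,q_-,q_0\in\QQ$ such that
\[
c(q_-)<0<c(q_+),\qquad\ell(q_\pm)\ge-2H,\qquad\ell(q_0)\ge T.
\]
\end{prop}

\subsection{The mollifier}
As in \cite{BELP,J2}, main terms are computed in a random model. Let $\XX(p)$ be independent random variables with the Sato--Tate distribution, and define $\XX(n)$ by the Hecke relations. The $\XX(n)$ are orthonormal. We write $\EE$ and $\|\cdot\|_a$ for expectation and $L^a$-norm in this model. Under $\E$ or $\PP$, a polynomial in the $\XX(p)$ is evaluated at $\XX(p)=\lambda(p)$.

Let $u\ge1$ be a parameter that stays fixed as $k\to\infty$. Set $R=k^{\delta/20}$, $P=R^{1/u}$ and $P_0=k^{1/\sigma^4}$. For $q\in\mathcal D$ let
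\[
E_q(s):=\prod_{p\le P}\Big(1-\frac{\chi_q(p)\XX(p)}{p^{1/2+s}}+\frac{\chi_q(p)^2}{p^{1+2s}}\Big)^{-1},\qquad E_q:=E_q(0).
\]
Expanding each factor gives $E_q(s)^{-1/4}=\sum_nb(n)\chi_q(n)n^{-1/2-s}$. Here $b(n)$ is independent of $q$, is a linear combination of the $\XX(r)$ with $r|n$, and is bounded by the divisor function. Fix a real smooth function $\Psi$ supported in $[-1,1]$ with $\Psi(0)=1$, and define
\[
M_q:=\sum_n\frac{b(n)\chi_q(n)}{\sqrt n}\Psi\Big(\frac{\log n}{\log R}\Big).
\]
We mollify $c(q)$ by $M_q^2\ge0$. We shall also need
\[
S_q:=\sum_{p\le P_0}\frac{\chi_q(p)\XX(p)}{\sqrt p},\qquad\mathcal E_q^\pm:=\sum_{0\le j\le2\lceil\sigma^3\rceil}\frac{(\pm S_q)^j}{j!}.
\]
Since the degree is even, $\mathcal E_q^\pm>0$. By Taylor's theorem,
\begin{equation}\label{taylor}
\mathcal E_q^\pm\ge\tfrac12e^{\pm S_q}\qquad\text{if }|S_q|\le\sigma^2.
\end{equation}

\section{Preliminaries}

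\subsection{Half-integral weight forms}
Call $n$ \emph{admissible} if $(-1)^kn\equiv0,1\pmod4$. For other $n$ we have $c(n)=0$. Each admissible $n$ is $qm^2$ with $q\in\mathcal D$, and by \cite[(2)]{KZ} and M\"obius inversion,
\begin{equation}\label{hecke}
c(qm^2)=c(q)\sum_{t|m}\frac{\mu(t)\chi_q(t)}{\sqrt t}\lambda\Big(\frac mt\Big),\qquad c(q)\lambda(r)=\sum_{t|r}\frac{\chi_q(t)}{\sqrt t}c\Big(\frac{qr^2}{t^2}\Big).
\end{equation}
We use Petersson's formula and its plus space analogue \cite[Proposition 4]{Ko}, bounding the Kloosterman sums trivially. In our normalisation they read
\begin{align*}
\E(\lambda(m)\lambda(n))&=1_{m=n}+O\Big(\sum_{j\ge1}|J_{2k-1}(4\pi\sqrt{mn}/j)|\Big),\\
\E(c(m)c(n))&=2\cdot1_{m=n}+O\Big(\sum_{j\ge1}|J_{k-1/2}(\pi\sqrt{mn}/j)|\Big)\qquad(m,n\text{ admissible}).
\end{align*}
Since $|J_\nu(x)|\le\min(1,(ex/2\nu)^\nu)$, both errors are $O(e^{-k})$ for $mn\le k^2/10^4$. With \eqref{hecke} this gives
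\begin{equation}\label{two}
\E\big(c(q_1)c(q_2)\lambda(r)\big)=2\cdot1_{q_1=q_2}\frac{\chi_{q_1}(r)}{\sqrt r}+O(ke^{-k})\qquad(q_i\in\mathcal D,\ q_i\le k^{2/3},\ r\le k^{1/4}).
\end{equation}
Also $\E c(n)^2\ll n$ for every $n$. So outside an event of measure $O(k^{-2})$,
\begin{equation}\label{crude}
|c(n)|\le kn^2\qquad\text{for all }n\ge1.
\end{equation}

\subsection{Other tools}
By \cite[Section 6]{LW} we have $\E L(1,\mathrm{sym}^2f)^2\ll1$, that is, $\sum_f\omega_f^{-1}\ll k^2$. By Cauchy--Schwarz, a set of forms of $\PP$-measure $\vartheta$ has $O(\sqrt\vartheta\,k)$ elements. As $\#B^+_{k+1/2}\sim k/6$, it suffices to prove our theorems with exceptional sets measured by $\PP$.

\begin{lemma}\label{primes}
Fix $h\ge1$ and let $X\le k$. Consider the $q$ with $q,q+h\in\QQ\cap(X,3X]$, and write $\chi=\chi_q\chi_{q+h}$. Apart from $O_h(X(\log k)^{-10})$ values of $q$, we have $\sum_{p>y}\chi(p)/p=o(1)$ uniformly for $y\ge\exp((\log k)^\vartheta)$, for each fixed $\vartheta>0$.
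\end{lemma}

\begin{proof}
The character $\chi$ is non-principal. If $X\le(\log k)^{20}$, the Siegel--Walfisz theorem gives the claim without exceptions. Otherwise we use \cite[Theorem 12.2]{Mo}: for $\frac45\le\beta\le1$, the primitive Dirichlet $L$-functions of conductor at most $Q$ have together $\ll(Q^2T)^{2(1-\beta)/\beta}\log^{14}QT$ zeroes in $\Re s\ge\beta$, $|\Im s|\le T$. Take $Q=9X^2$, $T=X$ and $\beta=24/25$. Then $O(X^{1/2})$ characters have such a zero. Each corresponds to $O_h(1)$ values of $q$, because $\chi$ has conductor $q(q+h)/(q,h)^2$.

For the other $q$, the explicit formula gives $\sum_{p\le y}\chi(p)\log p\ll(y^{24/25}+y/X)\log^2(Xy)$. Use this for $y\le\exp(X^{1/4})$, use Siegel--Walfisz for larger $y$, and sum by parts.
\end{proof}

\section{A random computation}

\begin{lemma}\label{random}
Let $q\in\mathcal D$ with $q\le k$, and fix $a\ge1$. Then
\begin{enumerate}
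\item $\|E_qM_q^4-1\|_a\ll_au^{-1/2}$, and $\|E_q(s)/E_q\|_a\ll_a1$ for $|s|=1/\log k$;
\item $\EE(E_q\mathcal E_q^-)\ll\sigma^{O(1)}e^{-\sigma^2/2}$ and $\EE(M_q^4\mathcal E_q^+)\ll\sigma^{O(1)}e^{\sigma^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be purely imaginary or of modulus $1/\log k$. Then $W:=\log(E_q(s)/E_q)$ is a sum of independent variables $W_p$, $p\le P$, with
\[
W_p\ll p^{-1/2}\min(1,|s|\log p),\qquad\EE W_p\ll p^{-1}\min(1,|s|\log p).
\]
By Mertens' estimates, $V:=\sum_{p\le P}p^{-1}\min(1,|s|\log p)\ll\log(1+|s|\log P)$. Hoeffding's inequality gives $\|W\|_a\ll_aV^{1/2}+V$ and $\|e^{|W|}\|_a\ll_ae^{O_a(V)}$. This proves the second claim.

For $s=-2\pi it/\log R$ it also gives $\|e^{-W/4}-1\|_a\ll_au^{-1/2}(1+|t|)^{O_a(1)}$. By Fourier inversion,
\[
E_q^{1/4}M_q-1=\int_\R\widehat\Psi(t)(e^{-W/4}-1)\,dt.
\]
So $\|E_q^{1/4}M_q-1\|_a\ll_au^{-1/2}$ for every $a$, and the first claim follows by H\"older's inequality.

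(2) We have $\|S_q\|_j\ll\sigma\sqrt j$ uniformly in $j\ge1$, and the $L^a$-norms of $e^{|S_q|}$ and $E_q^{\pm1}$ are $e^{O_a(\sigma^2)}$. Taylor's theorem then gives $\|\mathcal E_q^\pm-e^{\pm S_q}\|_2\le e^{-\sigma^3}$, so we may replace $\mathcal E^\pm_q$ by $e^{\pm S_q}$. Note that
\begin{equation}\label{var}
\sum_{p\le P_0,\ p\nmid q}\frac1p=\sigma^2+O(\log\sigma),\qquad\sum_{P_0<p\le P}\frac1p\ll\log\sigma .
\end{equation}
Both $\EE(E_qe^{-S_q})$ and $\|e^{S_q}/E_q\|_2$ are Euler products. At $p\le P_0$, $p\nmid q$, their factors are $1-\frac1{2p}+O(p^{-3/2})$ and $1+\frac1{2p}+O(p^{-3/2})$ respectively. At $P_0<p\le P$ they are $1+O(1/p)$. The bounds follow, since $\EE(M_q^4e^{S_q})\le\|E_qM_q^4\|_2\|e^{S_q}/E_q\|_2$.
\end{proof}

\section{Character sum}

\noindent The next lemma uses Burgess's method \cite{Bu}, with polynomial phases handled as in \cite{Ch,HBP,Ke}. For the use of Bohr sets in this method, compare \cite{Ha}.

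\begin{lemma}\label{burgess}
There is an absolute $\eta>0$ with the following property. Let $U$ be odd and squarefree with $X^{1/2}\le U\le X^3$. Let $n_0\in\Z$ and $\alpha,\xi\in\R^2$, and let $\mathcal P\subset[1,3X]$ be an arithmetic progression of integers with difference $W\le X^\eta$.

Let $F:\R^3\to\mathbb C$ be supported in $\R\times[-X^\eta,X^\eta]^2$, with supremum and Lipschitz constant at most $X^\eta$. Let $\Phi$ be real and smooth on the $X^{-\eta}$-neighbourhood of the support of $F$, with all partial derivatives of order $500$ bounded there by $X^4$. Then
\[
\sum_{n\in\mathcal P}\Big(\frac{n+n_0}U\Big)\sum_{\mathbf j\in\Z^2}\big(F\cdot e(\Phi)\big)\Big(\frac nX,\,n\alpha+\xi+\mathbf j\Big)\ll X^{1-\eta}.
\]
\end{lemma}

\begin{proof}
Put $B=\lceil X^{10^{-7}}\rceil$, $s=2\cdot10^7$ and $\eta=1/(200s)$. With $Q$ running over real polynomials of degree less than $500$, set
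\[
G(a,n):=\sup_Q\frac1B\Big|\sum_{b=1}^B\Big(\frac{n+n_0+ab}U\Big)e(Q(b))\Big|,\qquad G_V(y):=\sup_Q\frac1B\Big|\sum_{b=1}^B\Big(\frac{y+b}V\Big)e(Q(b))\Big|.
\]
We first show that for all but $O(X^{19/20})$ positive integers $a\le X$,
\begin{equation}\label{gooda}
\sum_{n\le3X}G(a,n)\le X^{1-4\eta}.
\end{equation}
Only $O(X^{9/10+\eps})$ values of $a$ have $(a,U)>X^{1/10}$. For the others, fix one of the $O(X^\eps)$ possible values of $V=U/(a,U)\in[X^{2/5},X^3]$. Then $(a,V)=1$ and $G(a,n)\le G_V((n+n_0)\bar a)$.

Rounding the $j$th coefficient of $Q$ modulo $1$ to a multiple of $B^{-j-1}$ changes $G_V$ by $O(1/B)$, and leaves at most $B^{2\cdot10^5}\ll X^{1/50}$ polynomials. For each of them we expand the $2s$th moment over $y\bmod V$. There are $O(B^s)$ tuples $(b_1,\dots,b_{2s})$ in which every entry is repeated. If $b_i$ is not repeated, Weil's bound gives
\[
\sum_{y\bmod V}\Big(\frac{(y+b_1)\cdots(y+b_{2s})}V\Big)\ll V^{1/2+\eps}\prod_{j\ne i}(b_j-b_i,V),
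\]
and the product is $O(V^\eps)$ on average. Since $B^s\ge V^{1/2}$, we obtain
\[
\sum_{y\bmod V}G_V(y)^{2s}\ll X^{1/50+\eps}V^{1/2}.
\]

Next we count solutions of $(n+n_0)a'\equiv(n'+n_0)a\pmod V$ with $a,a'\le X$ and $n,n'\le3X$. Given $a$ and $a'$, the integer $na'-n'a$ takes $O(1+X^2/V)$ values, each $O(X(a,a')/\max(a,a'))$ times. So there are $O(X^{2+\eps}(1+X^2/V))$ solutions. By Cauchy--Schwarz,
\[
\sum_{a,n}G(a,n)^s\ll X^{1+1/100+\eps}(V^{1/4}+XV^{-1/4})\ll X^{191/100+\eps}.
\]
By H\"older's inequality, each $a$ violating \eqref{gooda} contributes $\gg X^{49/50}$ to this sum. This proves the claim.

Let $T=\lfloor X^{1/100}\rfloor$. By the pigeonhole principle, $\gg X/(WT^3)$ positive multiples $a\le X/T$ of $W$ satisfy $|a\alpha-\mathbf j_a|\ll1/T$ for some $\mathbf j_a\in\Z^2$. We may therefore fix one that also satisfies \eqref{gooda}.

Replace $(n,\mathbf j)$ by $(n+ab,\mathbf j-b\mathbf j_a)$ and average over $1\le b\le B$. The argument of $F\cdot e(\Phi)$ moves by $b\mathbf v$, where $|\mathbf v|\ll1/T$. The ends of $\mathcal P$ and the variation of $F$ together cost $O(X^{1+3\eta}B/T)$. By Taylor's theorem, the shifted phase is a polynomial in $b$ of degree less than $500$, up to an error $O(X^4(B/T)^{500})=O(X^{-1/2})$. Hence our sum is
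\[
\ll X^{3\eta}\sum_{n\le3X}G(a,n)+X^{1+3\eta}B/T\ll X^{1-\eta}.\qedhere
\]
\end{proof}

\section{Relating the fourth moment to geodesics}

\noindent Let $\mathfrak l$ be the positive imaginary axis, oriented upwards. Put $s_{a,q}=\mat1a0q$ and $\iota=\mat0{-1}10$. Let $\mathcal M_r$ be the set of integer matrices of determinant $r$, modulo $\pm1$. For $\sin\theta\ne0$ define
\[
\mathcal J(\theta):=\int_\R(\cos\theta+i\sin\theta\cosh v)^{-k}\,dv,\qquad\mathcal A(\theta):=\sqrt k\,e^{ik\theta}\mathcal J(\theta).
\]
The expression $e^{-i\theta}(\cos\theta+i\sin\theta\cosh v)$ has squared modulus $1+\sin^2\theta\sinh^2v$, and its derivative in $\theta$ has modulus $\cosh v-1\le\sinh^2v$. Taking $\sinh v$ as the variable of integration, we get
\begin{equation}\label{amp}
\mathcal A(\theta)\ll|\sin\theta|^{-1},\qquad\mathcal A'(\theta)\ll|\sin\theta|^{-3}.
\end{equation}

\begin{lemma}\label{exact}
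Let $q_1,q_2\in\QQ$ and $D:=rq_1q_2\le k^{3/2}$. Then
\[
\E\big(\lambda(r)L_{q_1}L_{q_2}\big)=\mathfrak M(q_1,q_2;r)+\frac1{\sqrt D}\sum_{a_1,a_2,\gamma}\chi_{q_1}(a_1)\chi_{q_2}(a_2)\mathcal J(\theta)+O(k^{-10}).
\]
The sum is over reduced residues $a_i\bmod q_i$ and $\gamma\in\mathcal M_r$ such that $\gamma s_{a_1,q_1}\mathfrak l$ crosses $s_{a_2,q_2}\mathfrak l$, and $\theta\in(-\pi,\pi)$ is the signed angle of intersection. For $\Delta\ge1$, the terms with $|\sin\theta|\le2/\Delta$ satisfy
\begin{equation}\label{smallangle}
D^{-1/2}\sum|\mathcal J(\theta)|\ll D^{1/2+\eps}k^{-1/2}\Delta^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi_i=\chi_{q_i}$. We use the slash operator of weight $2k$, normalised so that scalars act trivially. Let $\mathcal K(z,z')=(i/(z-\overline{z'}))^{2k}$. The reproducing kernel of the space of cusp forms, composed with a Hecke operator in $z$, is
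\begin{equation}\label{kernel}
\E\big(\lambda(r)f(z)\overline{f(z')}\big)=\frac{\Gamma(2k)}{(2\pi)^{2k}\sqrt r}\sum_{\gamma\in\mathcal M_r}(\mathcal K|\gamma)(z,z').
\end{equation}
For $T>1$, and with $\tau$ denoting the Gauss sum, consider the functional
\[
F\longmapsto\frac{(2\pi)^k}{\tau(\chi_q)\Gamma(k)}\sum_{a\bmod q}\chi_q(a)\int_{1/T}^T(F|s_{a,q})(iy)\,y^{k-1}dy.
\]
Its value at $f$ tends to $L_q$ as $T\to\infty$. It sends $n^{k-1/2}e(nz)$ to $\chi_q(n)n^{-1/2}V(n/q)$, where
\[
V(x):=\frac1{\Gamma(k)}\int_{2\pi x/T}^{2\pi xT}e^{-y}y^{k-1}dy.
\]
Apply it to \eqref{kernel} in $z$ with $q=q_1$, and apply its conjugate in $z'$ with $q=q_2$. As $\tau(\chi_1)\overline{\tau(\chi_2)}=\sqrt{q_1q_2}$, the invariance of $\mathcal K$ gives
\begin{equation}\label{betasum}
\E\big(\lambda(r)L_{q_1}L_{q_2}\big)=\lim_{T\to\infty}D^{-1/2}\sum_{\beta\in\mathcal M_D}w(\beta)I_T(\beta).
\end{equation}
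Here
\[
I_T(\beta):=\frac{\Gamma(2k)}{\Gamma(k)^2}\int_{1/T}^T\int_{1/T}^T(\mathcal K|\beta)(iy,iv)(yv)^{k-1}dy\,dv,
\]
and $w(\beta)$ is the sum of $\chi_1(a_1)\chi_2(a_2)$ over the triples $(a_1,a_2,\gamma)$ with $q_2s_{a_2,q_2}^{-1}\gamma s_{a_1,q_1}=\beta=\mat{\beta_1}{\beta_2}{\beta_3}{\beta_4}$.

\medskip\noindent\emph{Matrices with a zero entry.} If $aa'\equiv-1\pmod q$, then $s_{a,q}\iota\in\mathrm{SL}_2(\Z)s_{a',q}$ and $\chi_q(a')=(-1)^k\chi_q(a)$. So multiplying $\beta$ by $\iota$ on either side multiplies $w(\beta)$ by $(-1)^k$. The same is true of $I_T(\beta)$, by $y\mapsto1/y$ or $v\mapsto1/v$. Hence these matrices contribute $4\Sigma_1-2\Sigma_2$, where $\Sigma_1$ comes from upper triangular $\beta$ and $\Sigma_2$ from diagonal $\beta$.

Now $\beta$ is upper triangular exactly when $\gamma=\mat{r_1}b0{r_2}$. Summing over $b$ by the Lipschitz formula gives
\[
\Sigma_1=\sum_{r_1r_2=r}\frac{\chi_1(r_1)\chi_2(r_2)}{\sqrt r}\sum_{j\ge1}\frac{\chi_1\chi_2(j)}jV\Big(\frac{r_1j}{q_1}\Big)V\Big(\frac{r_2j}{q_2}\Big).
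\]
Such a $\beta$ is diagonal when $b=r_2a_2/q_2-r_1a_1/q_1$. Detecting the integrality of this number by additive characters, we find $w(\beta)=1_{q_1=q_2}\varphi(q_1)\chi_1(r)$.

If $q_1\ne q_2$, then $\Sigma_2=0$. Also $4\Sigma_1\to\mathfrak M(q_1,q_2;r)$, because $V\to1$ pointwise and $V$ has bounded total variation. If $q_1=q_2=q$, then writing $\mathcal K$ as a Laplace integral gives
\[
\Sigma_2=\frac{\varphi(q)}q\frac{\chi_q(r)}{\sqrt r}\sum_{r_1r_2=r}\int_0^\infty V(r_1x)V(r_2x)\frac{dx}x.
\]
Let $y_1,y_2$ be independent with density $e^{-y}y^{k-1}/\Gamma(k)$, and let $m_-\le m_+$ be the two numbers $y_i/(2\pi r_i)$. Then $V(r_1x)V(r_2x)$ is the probability that $m_+/T\le x\le Tm_-$. For fixed $y_1,y_2$, as $T\to\infty$,
\[
4\sum_{\substack{m_+/T\le j/q\le Tm_-\\(j,q)=1}}\frac1j-2\frac{\varphi(q)}q\log^+\frac{T^2m_-}{m_+}\longrightarrow4\frac{\varphi(q)}q\Big(\log q+\gamma_q+\frac12\log(m_-m_+)\Big).
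\]
The left side is $O_q(1+|\log(m_-m_+)|)$ uniformly in $T$, and $\log y_i$ has mean $\Gamma'(k)/\Gamma(k)$. By dominated convergence, $4\Sigma_1-2\Sigma_2\to\mathfrak M(q,q;r)$.

\medskip\noindent\emph{The other matrices.} We have
\[
|(\mathcal K|\beta)(iy,iv)|(yv)^k=\Big(2+\frac1D\Big(\beta_1^2\frac yv+\beta_4^2\frac vy+\beta_3^2yv+\frac{\beta_2^2}{yv}\Big)\Big)^{-k}.
\]
The expression in brackets is $\gg_D|\beta_1\beta_4|+|\beta_2\beta_3|$ and also $\gg_De^{|\log y|+|\log v|}$. So we may put $T=\infty$ in these terms. Set $m=\beta_1\beta_4$, so that $\beta_2\beta_3=m-D$, and set $t=2m/D-1$. The $v$-integral is a beta integral, and it leaves
\[
I_\infty(\beta)=\int_0^\infty\Big(t+\frac iD\Big(\beta_1\beta_3y-\frac{\beta_2\beta_4}y\Big)\Big)^{-k}\frac{dy}y.
\]
Since $\beta_4\equiv a_1\beta_3\pmod{q_1}$ and $\beta_1\equiv-a_2\beta_3\pmod{q_2}$, a given $\beta$ arises from at most $(\beta_3,q_1)(\beta_3,q_2)\le(m,D)$ triples. So each $m$ arises from $O((m,D)|mD|^\eps)$ triples.

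If $|t|>1$, then $I_\infty(\beta)=\int_\R(t+i\sqrt{t^2-1}\sinh v)^{-k}dv$. Shifting the contour by $\pm i\pi/2$ bounds this by $\int_\R(|t|+\sqrt{t^2-1}\cosh v)^{-k}dv$. As $\sqrt{t^2-1}\ge k^{-3/4}$, these terms contribute $O(k^{-10})$.

The case $|t|<1$ occurs exactly when $\beta\mathfrak l$ crosses $\mathfrak l$. The signed angle has $\cos\theta=t$, and we measure it in the direction for which $\sin\theta$ has the sign of $\beta_1\beta_3$. Then $I_\infty(\beta)=\mathcal J(\theta)$, which proves the formula. Finally, $\sin^2\theta=4m(D-m)/D^2$. So \eqref{smallangle} follows from \eqref{amp} and $\sum_{m\le2D/\Delta^2}(m,D)\sqrt{D/m}\ll D^{1+\eps}/\Delta$.
\end{proof}

\section{Proof of Proposition \ref{moment}}

\noindent For $X\le k^{1/3}$ it is enough to take $\Delta=1$ in \eqref{smallangle}. So let $X>k^{1/3}$, and write $q_1=q$, $q_2=q+h$. Put $\Delta=X^{\eta_1}$, where $\eta_1>0$ is sufficiently small in terms of the constant $\eta$ of Lemma \ref{burgess}. Take $\delta=\eta_1/300$, so that $k^\delta\le\Delta^{1/100}$.

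Let $\mathcal A_1$ be $\mathcal A$ multiplied by a smooth cutoff that vanishes for $|\sin\theta|\le1/\Delta$ and equals $1$ for $|\sin\theta|\ge2/\Delta$. By \eqref{amp} we may assume $\mathcal A_1\ll\Delta$ and $\mathcal A_1'\ll\Delta^3$. By Lemma \ref{exact} and partial summation, it suffices to prove uniformly in $I$ that
\begin{equation}\label{goal}
\sum_{\substack{q\in I\\q_1,q_2\in\QQ}}\chi_{q_1}(n_1)\chi_{q_2}(n_2)\sum_{a_1,a_2,\gamma}\chi_{q_1}(a_1)\chi_{q_2}(a_2)\mathcal A_1(\theta)e^{-ik\theta}\ll X^3\Delta^{-1/2}.
\end{equation}
Indeed, the total error is then $\ll X^2k^{-1/2}\Delta^{-1/2}\le Xk^{-\delta}$.

\subsection{Unfolding}
Fix a smooth $\psi\ge0$ with bounded derivatives, supported in $|\Re z|\le1$, $\Im z\ge\frac12$, such that $\sum_{\gamma_2\in\mathcal M_1}\psi(\gamma_2z)=1$. Insert this identity at the point of intersection. Write $\gamma_2\gamma=\rho\gamma_1$, where $\gamma_1\in\mathcal M_1$ and $\rho=\mat{r_1}b0{r_2}$ with $r_1r_2=r$ and $0\le b<r_1$. The matrices $\mathbf m_i=\gamma_is_{a_i,q_i}$ run once over the elements of $\mathcal M_{q_i}$ with primitive columns. Put $\chi(\mathbf m_i)=\chi_{q_i}(a_i)$. The inner sum in \eqref{goal} becomes
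\[
\sum_\rho\sum_{\mathbf m_1,\mathbf m_2}\chi(\mathbf m_1)\chi(\mathbf m_2)\psi(z)\mathcal A_1(\theta)e^{-ik\theta},
\]
taken over the pairs for which $\rho\mathbf m_1\mathfrak l$ crosses $\mathbf m_2\mathfrak l$, at the point $z$ and angle $\theta$. There are at most $r^2$ matrices $\rho$, and we fix one.

Write $\mathbf m_1=\mat{v_1}{v_2}{u_1}{u_2}$ and $\mathbf m_2=\mat{v_3}{v_4}{u_3}{u_4}$. Let $e_1=(u_1,u_2)$ and $e_2=(u_3,u_4)$ be the greatest common divisors of the bottom rows, so that $e_i|q_i$. Put $A_1=|u_1u_2|$ and $A_2=|u_3u_4|$. Modulo $q_1$, the second column of $\mathbf m_1$ is $a_1$ times the first. As $q_1$ is squarefree, this gives
\begin{equation}\label{symbol}
\chi(\mathbf m_1)=\Big(\frac{u_1u_2}{q_1/e_1}\Big)\Big(\frac{v_1v_2}{e_1}\Big),
\end{equation}
and similarly for $\mathbf m_2$. The right side vanishes when a column is imprimitive, so the primitivity condition can be dropped.

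Choose integers with $b_1u_2-b_2u_1=e_1$. The top rows that go with a given bottom row are
\begin{equation}\label{top}
[v_1,v_2]=\frac{q_1}{e_1}[b_1,b_2]+\Big(j_1+\frac{i_1}{e_1}\Big)[u_1,u_2],\qquad0\le i_1<e_1,\quad j_1\in\Z.
\end{equation}
We parametrise $\mathbf m_2$ by $i_2,j_2$ in the same way. Unless they are vertical, the geodesics are semicircles of diameters $r_1q_1/(r_2A_1)$ and $q_2/A_2$. These are at least $1$ when $\psi(z)\ne0$, so $A_1\le3rX$ and $A_2\le3X$.

\subsection{Two semicircles}
Suppose $A_1A_2\ne0$, and write $A_1A_2=l^2n$ with $n$ squarefree. Then $e_1e_2|l$, and each pair $(l,n)$ arises from $O(X^\eps)$ choices of bottom rows.

We start with a trivial bound for fixed bottom rows. There are $O(X/\sqrt{e_1e_2})$ possible $q$. Given $q$, the first semicircle has $r_2e_1$ positions modulo translation by $r_1\Z$. The number of positions of the second that cross it is $O(e_2)$ times the smaller diameter. Since $\sum_j\psi(z+r_1j)\le1$, these bottom rows contribute
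\[
\ll\Delta\cdot\frac X{\sqrt{e_1e_2}}\cdot\frac{r^2e_1e_2X}{\sqrt{A_1A_2}}\le\frac{\Delta r^2X^2}{\sqrt{ln}}.
\]
Summing over $l^2n\le9rX^2$ with $n\le X^2\Delta^{-8}$ gives $O(r^3X^{3+\eps}\Delta^{-1})$, which is acceptable.

Now fix bottom rows with $n>X^2\Delta^{-8}$. Then $l\le\Delta^5$ and $A_1,A_2\ge X\Delta^{-9}$. Let $U$ be the product of the primes dividing $n$ but not $2l$, and write $U=U_1U_2$ with $U_i|A_i$. We have $A_1A_2/U\le2l^3$, so $X\le U\le X^3$. Fix $i_1,i_2$ and the class of $q$ modulo $4n_1n_2e_1e_2A_1A_2/U$; there are $\Delta^{O(1)}$ choices. By \eqref{symbol}, \eqref{top} and quadratic reciprocity, the product of all four characters is then a constant in $\{0,\pm1\}$ times
\[
\Big(\frac q{U_1}\Big)\Big(\frac{q+h}{U_2}\Big)=\Big(\frac{q+n_0}U\Big),
\]
where $n_0\equiv0\pmod{U_1}$ and $n_0\equiv h\pmod{U_2}$.

By \eqref{top}, the vector $(x_1,x_2):=(v_1/u_1,v_3/u_3)$ equals $q\alpha+\xi+(j_1,j_2)$ for fixed $\alpha,\xi\in\R^2$. The endpoints of the two semicircles are
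\[
\rho x_1,\quad\rho\Big(x_1-\frac q{u_1u_2}\Big),\quad x_2,\quad x_2-\frac{q+h}{u_3u_4}.
\]
These are affine functions of $(q/X,x_1,x_2)$ with coefficients $O(\Delta^{O(1)})$. In these three variables we take $F=\psi(z)\mathcal A_1(\theta)$ and $\Phi=-k\theta/2\pi$. Here $F$ is zero where the semicircles do not cross, and is cut off smoothly outside $1\le q/X\le3$.

If the radii are $R_1,R_2$ and the centres are at distance $R_3$, then
\[
\cos\theta=\pm\frac{R_1^2+R_2^2-R_3^2}{2R_1R_2}.
\]
On the support of $F$ we have $\frac12\le R_1,R_2\le\Delta^{O(1)}$ and $2R_3\ge|\sin\theta|\ge1/\Delta$. Hence, within distance $\Delta^{-O(1)}$ of the support, the derivatives of $z$ and $\theta$ of orders $1$ to $500$ are $O(\Delta^{O(1)})$. As $k\le X^3$, the hypotheses of Lemma \ref{burgess} hold when $\eta_1$ is small enough.

It remains to detect that $q_1$ and $q_2$ are squarefree. We truncate $\mu^2(q_i)=\sum_{t^2|q_i}\mu(t)$ at $t\le X^{\eta/5}$. This affects $O(X^{1-\eta/5})$ values of $q$, each by $O(X^\eps\Delta^{O(1)})$. What is left is a sum over at most $X^{2\eta/5}$ progressions with differences at most $X^\eta$, to which Lemma \ref{burgess} applies. So each of the $O(rX^{2+\eps})$ choices of bottom rows contributes $O(\Delta^{O(1)}X^{1-\eta/5+\eps})$. This is acceptable for small $\eta_1$.

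\subsection{A vertical geodesic}
If $A_1A_2=0$, exactly one of the two geodesics is vertical. Fix $q$ and the matrix of the semicircle. For a given bottom row, $O(r^2e_iX/A_i)$ semicircles meet the support of $\psi$. So there are $O(r^2X^{2+\eps})$ choices in all.

The other matrix is $s_{a,U}$ or $s_{a,U}\iota$, where $U\in\{q_1,q_2\}$ and $a\ll rX$ is an integer. Its character is $(\frac aU)$ or $(-1)^k(\frac aU)$ respectively. The abscissa $x$ of the vertical line is an affine function of $a/X$ with slope $O(r)$. If the semicircle has centre $x_0$ and radius $R_0\ge\frac12$, then $\cos\theta=\pm(x-x_0)/R_0$ and $z=x+iR_0|\sin\theta|$. So the same derivative bounds hold.

Split the range of $a$ into $O(r)$ intervals of length at most $X$, and apply Lemma \ref{burgess} to each, with $\alpha=\xi=0$ and a bump function in the last two variables. The sum over $a$ is $O(rX^{1-\eta})$. This completes the proof of \eqref{goal}. \qed

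\section{Proofs of Propositions \ref{tail} and \ref{short}}

\noindent Let $G$ be a product of at most eight factors $M_{q_i}$, a fixed polynomial in the $S_{q_i}/\sigma$, and at most one factor $\mathcal E^\pm_{q_i}$, where $i\in\{1,2\}$. By the Hecke relations,
\[
G=\sum_{n_1,n_2,r\le R^9}a(n_1,n_2,r)\chi_{q_1}(n_1)\chi_{q_2}(n_2)\XX(r),\qquad\sum|a(n_1,n_2,r)|\le R^9.
\]
The coefficients do not depend on $q_1,q_2$, and only $r$ free of primes exceeding $P$ occur. For such $r$ we have $\EE(E_q\XX(r))=\chi_q(r)/\sqrt r$. So for $q_i\le k^{2/3}$, Petersson's formula and \eqref{two} give
\begin{equation}\label{transfer}
\E G=\EE G+O(k^{-1}),\qquad\E(c(q_1)c(q_2)G)=2\cdot1_{q_1=q_2}\EE(E_{q_1}G)+O(k^{-1}).
\end{equation}
In particular $\E S_q^4\ll\sigma^4$.

\subsection{Proof of Proposition \ref{tail}}
If $T\ge\sigma$, then $\ell(n)>T$ implies $c(n)^2>e^{T\sigma/2}$, and the claim follows from $\E c(n)^2\ll1$. Let $T<\sigma$. Write $n=qm^2$ and $c(n)=c(q)\lambda_q(m)$, where $\lambda_q(m)$ is the first sum in \eqref{hecke}. Then $\E\lambda_q(m)^2\ll\sum_{t|m}1/t\ll\sigma^2$. By \eqref{transfer}, Lemma \ref{random}(2) and Markov's inequality, the bounds
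\[
|S_q|\le T\sigma/3,\qquad L_q\mathcal E_q^-\le\tfrac12e^{T\sigma/3-\sigma^2/2},\qquad\lambda_q(m)^2\le e^{T\sigma/3}
\]
all hold outside an event of measure $\ll T^{-4}+\sigma^{O(1)}e^{-T\sigma/3}\ll T^{-4}$. With \eqref{taylor} they imply $\ell(n)\le T$. \qed

\subsection{Proof of Proposition \ref{short}}
Let $u$ be a large integer and $H=u^6$. Implied constants do not depend on $u$, and $k$ is large in terms of $u$. Put $\xi_q=c(q)M_q^2$ and $\mathcal W=\QQ\cap(x,x+H]$. For a fixed real polynomial $\Pi$, let $Z_q=\xi_q^2\,\Pi(S_q/\sigma)$, and let $m_\Pi$ be twice the mean of $\Pi$ under the standard Gaussian measure. We claim that
\begin{equation}\label{variance}
\E_X\sum_{q\in\mathcal W}Z_q^2\ll_\Pi uH,\qquad\E_X\Big(\sum_{q\in\mathcal W}(Z_q-m_\Pi)\Big)^2\ll_\Pi u^{-1/2}H^2.
\end{equation}

By \eqref{var} and the central limit theorem, the moments of $S_q/\sigma$ in the model tend to the Gaussian moments. So \eqref{transfer} and Lemma \ref{random}(1) give $\E Z_q=m_\Pi+O(u^{-1/2})$.

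Next write $Z_qZ_{q+h}=L_qL_{q+h}G$, where $0\le h<H$. On average over $q$, Proposition \ref{moment} allows us to evaluate $\E(L_qL_{q+h}G)$ using $\mathfrak M$, with error $O(R^9k^{-\delta})=o(1)$. Put $\chi=\chi_q\chi_{q+h}$. For the $r$ that occur, the Hecke relations give
\begin{equation}\label{rankin}
\frac{(\chi_q*\chi_{q+h})(r)}{r^{1/2+s}}=\prod_{p\le P}\Big(1-\frac{\chi(p)}{p^{1+2s}}\Big)\,\EE\big(E_q(s)E_{q+h}(s)\XX(r)\big).
\end{equation}
For $h=0$ the main term is therefore
\[
\frac{4\varphi(q)}q\cdot\frac1{2\pi i}\oint_{|s|=1/\log k}\prod_{\substack{p\le P\\p\nmid q}}\Big(1-\frac1{p^{1+2s}}\Big)\EE\big(E_q(s)^2G\big)\Big(\frac{\mathcal L_q}s+\frac1{2s^2}\Big)ds\ll\frac{\log k}{\log P}\ll u,
\]
by Lemma \ref{random}(1). This proves the first bound in \eqref{variance}. For $h\ge1$ the main term is
\[
4\prod_{p>P}\Big(1-\frac{\chi(p)}p\Big)^{-1}\Big(\EE\big(\Pi(S_q/\sigma)\Pi(S_{q+h}/\sigma)\big)+O(u^{-1/2})\Big).
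\]
This is always $O(\log^2k)$, so the exceptional $q$ of Lemma \ref{primes} are negligible. For the other $q$ the product is $1+o(1)$, and $\EE(S_qS_{q+h})=\sum_{p\le P_0}\chi(p)/p=o(\sigma^2)$. By the two-dimensional central limit theorem, the main term is $m_\Pi^2+O(u^{-1/2})$. Expanding the square now gives the second bound in \eqref{variance}.

Each assertion below holds outside an event whose $\PP_X$-measure tends to $0$ as $u\to\infty$.

First, $\#\mathcal W\ge H/10$. Indeed, at least $H/4-1$ integers of $(x,x+H]$ lie in the right class modulo $4$. At most $H/16+\sqrt H$ of them are divisible by $p^2$ for some $p\le\sqrt H$, and larger primes remove $O(\sqrt H)$ on average over $x$.

Second, by \eqref{transfer}, Lemma \ref{random}(2) and \eqref{taylor}, every $q\in\mathcal W$ has $|S_q|\le H\sigma$ and $M_q^4e^{S_q}\le e^{\sigma^2/2+\sigma}$. Consequently
\begin{equation}\label{unmollify}
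\ell(q)\ge S_q/\sigma-2\ge-2H\qquad\text{if }q\in\mathcal W\text{ and }\xi_q^2\ge e^{-\sigma}.
\end{equation}

Third, take $\Pi=1$ in \eqref{variance}, and note that $\E_X(\sum_{\mathcal W}\xi_q)^2\ll H$ by \eqref{transfer}. This gives
\[
\sum_{q\in\mathcal W}\xi_q^2\ge\frac H{10},\qquad\sum_{q\in\mathcal W}\xi_q^4\le u^2H,\qquad\Big|\sum_{q\in\mathcal W}\xi_q\Big|\le u\sqrt H=\frac H{u^2}.
\]
By H\"older's inequality, $\sum_{\mathcal W}|\xi_q|\ge H/(32u)$. So there are $q_\pm\in\mathcal W$ with $\pm\xi_{q_\pm}\ge1/(100u)$, and \eqref{unmollify} applies to both.

Finally take $\Pi(t)=(t-T-2)Q(t)^2$, where $Q$ is a Taylor polynomial of $e^{(T+3)t/2}$. The Gaussian mean of $(t-T-2)e^{(T+3)t}$ is positive, so $m_\Pi>0$ when $\deg Q$ is large in terms of $T$. This choice is made before that of $u$. By \eqref{variance}, some $q_0\in\mathcal W$ has $Z_{q_0}\ge m_\Pi/2$. Then $T+2<S_{q_0}/\sigma\le H$ and $\xi_{q_0}^2\gg_{T,H}1$. So $\ell(q_0)\ge T$ by \eqref{unmollify}. \qed

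\section{Proof of Theorem \ref{main}(1)}

\noindent From now on we assume \eqref{crude}, and $\vartheta>0$ is a constant that is small in terms of $\eps$. For $x>0$ put $y_x=\kappa/(2\pi x)$. Then
\begin{equation}\label{expansion}
g(\alpha+iy_x)=\Big(\frac xe\Big)^\kappa\sum_nc(n)e(n\alpha)e^{-\phi_x(n)},\qquad\phi_x(n):=\kappa\Big(\frac nx-1-\log\frac nx\Big).
\end{equation}
We have $\phi_x(n)\ge\kappa n/(8x)$ for $n\ge2x$. Hence, for $1\le x\le k$,
\begin{equation}\label{weights}
\sum_{n\ge2x}|c(n)|e^{-\phi_x(n)}\ll e^{-k/10},\qquad\text{while}\qquad\phi_x(n)\ge\frac{\kappa(n-x)^2}{4x^2}\quad\text{for }n\le2x.
\end{equation}

Apply Proposition \ref{short} with $\vartheta$ in place of $\eps$, with $T=1$, and with $H\ge1000/\vartheta$. Let $\sqrt{k\sigma}\le Y\le k/H^2$ and $X=\lfloor k/(HY)\rfloor$. Then $H\le X\le\sqrt k$, $k/X^2\ge H^2\sigma$ and $y_{3X}\ge Y$.

Call $x\in(X,2X]$ \emph{good} for $g$ if the conclusion of Proposition \ref{short} holds, and if $\ell(n)\le H(n-q)^2$ for all integers $q\in(x,x+H]$ and $n\le6X$ with $n\ne q$. By Proposition \ref{tail}, the latter condition fails with probability $O(H^{-3})$. By Markov's inequality, outside a set of forms of measure $O(\vartheta)$ at least half of the $x$ are good.

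Let $x$ be good and $q=q_\pm$. Then $|c(q)|\ge1/\log k$, and \eqref{weights} gives
\[
\sum_{n\ne q}\frac{|c(n)|}{|c(q)|}e^{-\phi_q(n)}\le\sum_{h\ne0}\exp\Big(\frac32H\sigma h^2-\frac1{90}H^2\sigma h^2\Big)+o(1)<1.
\]
So $g(iy_q)$ has the sign of $c(q)$. As $q$ is odd, $g(-\frac12+iy_q)$ has the opposite sign. Since $g$ is real on $\delta_1$ and $\delta_2$, it has a zero on each of them strictly between the heights $y_{q_+}$ and $y_{q_-}$.

We can choose at least $X/(2H)$ good $x$ for which the intervals $(x,x+H]$ are disjoint. Hence $g$ has at least $k/(4H^2Y)$ distinct zeroes on each $\delta_j\cap\mathcal F_Y$. \qed

\section{Proof of Theorem \ref{total}}

\subsection{Coefficients at every scale}
Apply Proposition \ref{short} with $\vartheta^2$ in place of $\eps$ and with $X=2^iX_0$ for $0\le i\le6$, where $X_0$ is a constant, large in terms of $H$ and $\vartheta$. Outside a set of forms of measure $O(\vartheta)$, every interval $[x,(1+\vartheta)x]$ with $X_0\le x\le64X_0$ then contains some $q\in\QQ$ with $|c(q)|\ge1/\log k$. By Petersson's formula the distribution of $\lambda(2)$ tends to the Sato--Tate law, so we may also assume $|\lambda(2)|\ge\vartheta$.

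By \eqref{hecke}, $c(4^jq)=\lambda_jc(q)$, where $\lambda_j$ depends on $q$ only through $\chi_q(2)=\pm1$. We have $\lambda_0=1$ and $\lambda_{j+2}+\lambda_j=\lambda(2)\lambda_{j+1}$. It follows that
\[
\max(|\lambda_j|,|\lambda_{j+1}|)\ge3^{-j},\qquad\max(|\lambda_j|,|\lambda_{j+2}|)\ge\vartheta3^{-j}/2.
\]
Given $16X_0\le x\le k$, choose $j$ with $16X_0\le x/4^j<64X_0$. Choose a $q$ as above for each of $x/4^j$, $x/4^{j+1}$ and $x/4^{j+2}$. Two of the three have the same $\chi_q(2)$. Hence $[x,(1+\vartheta)x]$ contains an $n$ with $|c(n)|\ge1/k$.

For $t<0$ let $\mathfrak m(t)=\max_n|c(n)|n^\kappa e^{nt}$, and let $\nu(t)$ be the largest $n$ attaining the maximum. The function $\nu$ is non-decreasing. Put $M(y)=\max_\alpha|g(\alpha+iy)|\ge\mathfrak m(-2\pi y)$. From what we have just shown, together with \eqref{crude}, \eqref{expansion} and \eqref{weights}, we obtain
\begin{equation}\label{index}
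\log M(y_x)=\kappa\log(x/e)+O(\vartheta^2k),\qquad\nu(-2\pi y_x)=(1+O(\vartheta))x\qquad(16X_0\le x\le k).
\end{equation}

\subsection{The total number of zeroes}
Let $A(y)=\int_0^1\log|g(\alpha+iy)|\,d\alpha$. The function $\log|g|$ is subharmonic in the variable $e(z)$, and the Poisson kernel at relative radius $e^{-2\pi}$ exceeds $\frac12$. Therefore
\[
2\log M(y+1)-\log M(y)\le A(y)\le\log M(y).
\]
So $A(y_x)=\kappa\log(x/e)+O(\vartheta^2k)$ when $\vartheta^{-2}\le y_x\le2ck$, provided that $c$ is small. By Jensen's formula,
\[
A(y)-A(y')=2\pi\int_y^{y'}\big(N(g;v)+\operatorname{ord}_\infty g\big)\,dv,
\]
and $\operatorname{ord}_\infty g\le2X_0$. Apply this on $[(1-\vartheta)Y,Y]$ and on $[Y,(1+\vartheta)Y]$. Since $N(g;v)$ is monotonic, we get $N(g;Y)=(1+O(\vartheta))k/(4\pi Y)$ if $c\le\vartheta/X_0$.

\subsection{The real zeroes}
On $\delta_1$ and $\delta_2$, with $t=-2\pi y$, the form equals
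\[
G(t)=\sum_nb_ne^{nt},\qquad\text{where }b_n=(-1)^nc(n)n^\kappa\text{ and }b_n=c(n)n^\kappa\text{ respectively}.
\]
We adapt the usual proof of Descartes' rule of signs. By Rolle's theorem, applying $\frac d{dt}-j$ lowers the number of zeroes in an interval by at most one.

Let $v=\nu(-2\pi Y+\log k)$. By \eqref{index}, $v=(1+O(\vartheta))k/(4\pi Y)$. Let $\mathcal S$ contain the smaller index from each sign change between consecutive non-zero terms of $b_1,\dots,b_v$. Apply to $G$ the operator
\begin{equation}\label{operator}
\prod_{j\in\mathcal S}\frac1{v-j}\Big(\frac d{dt}-j\Big).
\end{equation}
The $v$th term is unchanged, and every non-zero term with $n<v$ acquires the sign of $b_v$. A term with $n>v$ is multiplied by at most $\binom nv\le(k/4)^{n-v}$. For $t\le-2\pi Y$, that term was at most $k^{v-n}$ times the $v$th in absolute value. So the resulting function has no zero with $t\le-2\pi Y$, and $G$ has at most $\#\mathcal S$.

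Now add the bounds for the two lines. A pair of consecutive non-zero coefficients gives exactly one sign change in total if the indices have opposite parity. Otherwise it gives at most two, and there is an admissible index between them, since admissible integers alternate in parity. So $N_1(g;Y)+N_2(g;Y)$ is at most the number of admissible $n\le v$, which is $v/2+O(1)$. \qed

\section{Proof of Theorem \ref{main}(2)}

\noindent We keep the notation of Section 12 and assume \eqref{index}. Let $X=\lceil k/Y\rceil$, so that $X\le\sqrt k+1$ and $k/X^2\le c^2\sigma$. Put $T=1/\vartheta$, and call $n$ \emph{large} if $\ell(n)\ge T+4$. Take $H$ from Proposition \ref{short} with $(\vartheta,T+4)$ in place of $(\eps,T)$, and suppose $c\le\vartheta/(2H)$.

\subsection{Few terms matter}
Let $\mathcal V_1$ be the set of $n\le X$ such that $n\le\vartheta X$, or $\ell(n)>T$, or one of $[n-H,n)$ and $(n,n+H]$ contains no large integer. Let $\mathcal V_2$ be the set of $n\le X$ such that $(n-m)^2\le\sigma\ell(m)$ for some $m\le X$ with $\ell(m)\ge\sqrt\sigma$. Propositions \ref{tail} and \ref{short} give $\E\#\mathcal V_1\ll\vartheta X$ and $\E\#\mathcal V_2\ll X\sigma^{-5/4}$. So outside a set of forms of measure $O(\vartheta^{1/2})$, the set $\mathcal V=\mathcal V_1\cup\mathcal V_2$ has at most $\vartheta^{1/2}X$ elements.

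Suppose $n\le X$ and $n\notin\mathcal V$. There are large $n_1<n<n_2$ within distance $H$ of $n$, and $|c(n_i)|\ge e^{2\sigma}|c(n)|$. The value $\kappa\log n$ exceeds the linear interpolation between $\kappa\log n_1$ and $\kappa\log n_2$ by at most $\kappa H^2/(n-H)^2\le\sigma$. Therefore
\begin{equation}\label{hidden}
|b_n|e^{nt}\le e^{-\sigma}\mathfrak m(t)\qquad\text{for all }t<0.
\end{equation}

\subsection{Counting zeroes}
For an integer $t_0\le-2\pi Y+1$, put $v=\nu(t_0)$, $\nu_\pm=\nu(t_0\pm12)$ and $L=\nu_+-\nu_-$. By \eqref{index} and monotonicity, $\nu_+\le X/5$. Let $\mathcal H$ be the Hardy--Littlewood maximal function of $1_{\mathcal V}$ on $\Z$. We claim that
\begin{equation}\label{local}
\#\{\text{zeroes of }G\text{ in }[t_0-1,t_0]\}\ll\sum_{\nu_-<j\le\nu_+}\mathcal H(j).
\end{equation}
Each $j$ occurs for at most $24$ values of $t_0$. So \eqref{local}, Cauchy--Schwarz and the maximal inequality in $\ell^2(\Z)$ give
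\[
N_1(g;Y)+N_2(g;Y)\ll\sum_{j\le X}\mathcal H(j)\ll(X\#\mathcal V)^{1/2}\ll\vartheta^{1/4}\frac kY,
\]
which proves the theorem.

To prove \eqref{local}, let $t\in[t_0-1,t_0]$ and $|n-v|>2L$. Comparing with the maximal terms at $t_0\pm12$, we see that the $n$th term of $G(t)$ is at most
\[
e^{-12(|n-v|-L)+|n-v|}\le e^{-5|n-v|}
\]
times the $v$th in absolute value. Apply \eqref{operator} with any $\mathcal S\subset\{j\ge1:0<|j-v|\le2L\}$. For every $n$, the $n$th term is multiplied by a factor of modulus at most
\[
\binom{|n-v|+2L}{2L}^2\le4^{|n-v|+2L}.
\]
Afterwards the terms with $|n-v|>2L$ total at most $2\sum_{h\ge1}(16e^{-5})^h<\frac14$ times the $v$th. Taking $\mathcal S$ as large as possible removes all the other terms except the $v$th. So $G$ has at most $4L$ zeroes in $[t_0-1,t_0]$. This settles the case $L=0$.

Suppose $1\le L\le\sigma/20$. Take $\mathcal S=\{j\in\mathcal V:0<|j-v|\le2L\}$. Since $v+2L\le X$, the bound \eqref{hidden} shows that the surviving terms with $0<|n-v|\le2L$ total at most $4L\cdot4^{4L}e^{2L-\sigma}<\frac12$ times the $v$th. So $G$ has at most $\#\mathcal S$ zeroes in the interval. As $\#\mathcal S\ll L\mathcal H(j)$ for every $j\in(\nu_-,\nu_+]$, we obtain \eqref{local}.

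Finally suppose $L>\sigma/20$. It suffices to show that $\mathcal H(j)\gg1$ on $(\nu_-,\nu_+]$. The two numbers $\kappa/|t_0\pm12|$ are at most $X/5$, and they differ by less than $1$ because $Y\ge\sqrt k$. So for one choice of sign, $x=\kappa/|t_0\pm12|$ and $m=\nu_\pm$ satisfy $D:=|m-x|\ge(L-1)/2$. We show that $\gg D$ integers between $x$ and $m$ lie in $\mathcal V$, which is enough.

If no large integer lies between $x$ and $(x+m)/2$, then all but $O(H)$ of the integers there belong to $\mathcal V_1$. Otherwise let $n$ be such a large integer. The function $\phi_x$ is convex and vanishes to second order at $x$, and $\phi_x''\ge10$ on $(0,X/5]$. So $\phi_x(n)\le\phi_x(m)/2$ and $\phi_x(m)\ge5D^2$. The $m$th term of \eqref{expansion} is maximal, whence
\[
\sigma\ell(m)\ge\sigma\ell(n)+2(\phi_x(m)-\phi_x(n))\ge5D^2.
\]
Thus $\ell(m)\ge\sqrt\sigma$, and every integer between $x$ and $m$ belongs to $\mathcal V_2$. This proves \eqref{local}. \qed

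\end{document}
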